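\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calQ}{\mathcal Q}

\title{Solution of two problems on clustered coloring of graphs with no $K_{s,t}$ subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C15; Secondary 05C83, 05D15}

\begin{document}

\begin{abstract}
For integers $s,t\ge 1$ and a graph $X$, let $\chi_\star(s,t,X)$ be the least number of colors with which the graphs having no $K_{s,t}$ subgraph and no $X$ minor can be colored so that all monochromatic components have bounded size. We prove that
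\[
 \chi_\star(s,t,X)\le s+1
\]
whenever $s\ge2$ and $X$ can be made planar by deleting at most $s-1$ vertices. The case $s=2$ solves a problem of Dujmovi\'c, Esperet, Morin, and Wood~\cite{DEMW}, and the general case determines $\chi_\star(s,t,X)$ for every $(s+1)$-connected $X$ and every $t\ge s+6$. We also answer a question of Liu and Wood~\cite{LW1} by showing that $s+2$ colors are needed when the excluded minor is replaced by a bound on the layered treewidth. The upper bound rests on a Hall-feasibility argument modeled on that of Polavarapu~\cite{Pol}.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A vertex coloring of a graph, not necessarily proper, has \emph{clustering} $c$ if every monochromatic component has at most $c$ vertices. For integers $s,t\ge1$ and a graph $X$, define $\chi_\star(s,t,X)$ to be the least $n$ for which there is a $c$ such that every graph with no $K_{s,t}$ subgraph and no $X$ minor has an $n$-coloring with clustering $c$. A graph is \emph{$a$-apex} if deleting at most $a$ of its vertices leaves a planar graph, and \emph{apex} means $1$-apex. The following problem was left open in the paper that proved the clustered Hadwiger conjecture.

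\begin{problem}[Dujmovi\'c, Esperet, Morin, and Wood~{\cite[Section~1.6]{DEMW}}]
\label{prob:apex}
Is $\chi_\star(2,t,X)\le 3$ for every $t$ and every apex graph $X$?
\end{problem}

\noindent The case $s=1$ concerns graphs of bounded degree. Here Alon, Ding, Oporowski, and Vertigan~\cite{ADOV} showed that two colors suffice when $X$ is planar, and Liu and Oum~\cite{LO} showed that three colors suffice for every $X$. Liu and Wood~\cite{LW2} extended both theorems to all $s$, proving
\begin{equation}
\label{eq:LW}
 \chi_\star(s,t,X)\le s+2\quad\text{for every }X,
 \qquad
 \chi_\star(s,t,X)\le s+1\quad\text{for planar }X.
\end{equation}
Dujmovi\'c, Esperet, Morin, and Wood~\cite{DEMW} then obtained
\[
 \chi_\star(s,t,X)\le s+1\qquad\text{if $X=K_{s,t}$, or if $X$ is apex and $s\ge3$}.
\]
In 2025, Dvo\v{r}\'ak settled the special case of Problem~\ref{prob:apex} in which the graphs have bounded Euler genus (see~\cite[Section~1.6]{DEMW}).

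A second problem concerns a wider setting. A \emph{layering} of a graph is an ordered partition of its vertices in which every edge lies in one layer or joins consecutive layers. A graph has \emph{layered treewidth} at most $w$ if it has a layering and a tree-decomposition such that each bag has at most $w$ vertices in each layer. Graphs excluding an apex minor have bounded layered treewidth~\cite{DMW}. Liu and Wood~\cite{LW1} proved that graphs of bounded layered treewidth with no $K_{s,t}$ subgraph are $(s+2)$-colorable with bounded clustering.

\begin{problem}[Liu and Wood~\cite{LW1,LW2}; see also~{\cite[Section~1.6]{DEMW}}]
\label{prob:layered}
For $s\ge2$, are the graphs of bounded layered treewidth with no $K_{s,t}$ subgraph $(s+1)$-colorable with bounded clustering?
\end{problem}

\noindent We answer Problem~\ref{prob:apex} positively, in a much stronger form, and Problem~\ref{prob:layered} negatively for every $s$. We write $[p]=\{1,\dots,p\}$.

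\begin{theorem}
\label{thm:main}
Let $s\ge2$ and $t\ge1$, and let $X$ be an $(s-1)$-apex graph. Then
\[
 \chi_\star(s,t,X)\le s+1.
\]
More generally, for every $p$ there is a $c$ such that every graph with no $K_{s,t}$ subgraph and no $X$ minor can be colored with clustering $c$ from any lists $L(v)\subseteq[p]$ of size $s+1$.
\end{theorem}

\begin{theorem}
\label{thm:layered}
For all $s\ge2$ and $c\ge1$, there is a graph of layered treewidth at most $s+1$, with no $K_{s,s+6}$ subgraph, that has no $(s+1)$-coloring with clustering $c$.
\end{theorem}

\noindent Since $K_{s,t}$ is $(s-2)$-apex, Theorem~\ref{thm:main} contains, for $s\ge2$, every bound $\chi_\star(s,t,X)\le s+1$ listed above. It also locates the boundary between $s+1$ and $s+2$ colors.

\begin{corollary}
\label{cor:exact}
Let $s\ge2$ and $t\ge s+6$.
\begin{enumerate}[label=(\roman*)]
\item If $X$ is $(s+1)$-connected, then $\chi_\star(s,t,X)$ equals $s+1$ when $X$ is $(s-1)$-apex, and $s+2$ otherwise.
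\item For an arbitrary graph $X$, we have $\chi_\star(2,t,X)\le3$ if and only if $X$ is apex.
\end{enumerate}
\end{corollary}

\noindent For example, if $h\ge5$, then the graphs with no $K_h$ minor and no $K_{h-3,t}$ subgraph are $(h-2)$-colorable with bounded clustering. The results above give $h-1$ colors.

\subsection*{Proof strategy}
Order the vertices, and let each vertex keep at most $s-1$ earlier neighbors as \emph{parents}, in such a way that the other edges form a graph $F$ of bounded degree. The theory of asymptotic dimension provides, for each color $i$, a set $B_i$ that cuts $F$ into bounded pieces, with no vertex in more than two of these sets. Now color greedily, letting a vertex avoid the colors of its parents and every $i$ for which it lies in $B_i$. This uses $s+2$ colors, one too many.

\medskip\noindent In his proof of Thomassen's conjecture on highly connected subgraphs, Polavarapu~\cite{Pol} removed a loss of this kind from an argument of Nguyen~\cite{Nguyen}. He replaced a greedy choice by Hall's theorem and excluded Hall obstructions with a global budget inequality. We make the same exchange. A vertex gains a color by giving up a parent, and that parent pays with an extra edge of $F$. We want so many parents to be given up that the vertices of each large ball have fewer than $|V(X)|$ parents between them, while each vertex pays only a bounded amount. This is a problem about distinct representatives, and our budget is the linear bound on the number of edges in a minor. Once it is solved, the vertices that still have $s-1$ parents induce a graph whose balls have small treewidth. On that graph the sets $B_i$ can be made disjoint, which saves the color.

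\medskip\noindent The splitting into parent edges and a graph of bounded degree is implicit in the work on defective coloring in~\cite{EKKOS,OOW}, and it is close to the quasi-tree-partitions of Liu and Wood~\cite{LW3}. Forbidding a color on a separator in order to break up long components is a device used in~\cite{LW1,DEMW}. The two deep theorems that we use are the grid minor theorem and Theorem~\ref{thm:asdim}.

\subsection*{Organization}
Section~2 collects what we need about asymptotic dimension. Section~3 reduces Theorem~\ref{thm:main} to the existence of a suitable system of parents, and Section~4 constructs that system with Hall's theorem. Section~5 assembles the proof of Theorem~\ref{thm:main}. Section~6 proves Theorem~\ref{thm:layered} and Corollary~\ref{cor:exact}.

\section{Asymptotic dimension and separators}

\noindent All graphs are finite and simple. In a graph $J$, the \emph{diameter} of a vertex set is measured by distances in $J$. The \emph{ball} of radius $R$ around $x$ is the set of vertices at distance at most $R$ from $x$, and its treewidth is that of the subgraph it induces. If $J$ has maximum degree at most $\Delta$, then such a ball has at most $(\Delta+1)^R$ vertices.

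\begin{definition}[Divisible set]
An \emph{$r$-chain} in $J$ is a sequence of vertices in which consecutive terms are at distance at most $r$. The \emph{$r$-components} of a set $U\subseteq V(J)$ are the classes of the relation of being joined by an $r$-chain contained in $U$. We call $U$ \emph{$(n,r,\delta)$-divisible in $J$} if it is the union of $n$ sets, each having only $r$-components of diameter at most $\delta$. We call $J$ itself $(n,r,\delta)$-divisible if $V(J)$ is.
\end{definition}

\noindent The next theorem says that graphs excluding a minor have asymptotic dimension at most two, and that graphs of bounded treewidth have asymptotic dimension at most one.

\begin{theorem}[Bonamy, Bousquet, Esperet, Groenland, Liu, Pirot, and Scott~\cite{BBEGLPS}]
\label{thm:asdim}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For all $h$ and $r$ there is a $\delta$ such that every graph with no $K_h$ minor is $(3,r,\delta)$-divisible.
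\item For all $k$ and $r$ there is a $\delta$ such that every graph of treewidth at most $k$ is $(2,r,\delta)$-divisible.
\end{enumerate}
\end{theorem}

\noindent The following two lemmas are standard. The first is a form of the Kolmogorov trick (see~\cite{BDLM}), and the second is the finite union theorem (see~\cite{BD}). We include proofs because we need the constants.

\begin{lemma}[Separators]
\label{lem:separators}
Let $J$ be $(n,(2p+1)r,\delta)$-divisible. Then there are sets $B_1,\dots,B_p\subseteq V(J)$ such that each vertex lies in at most $n-1$ of them and, for each $i$, every $r$-component of $V(J)\setminus B_i$ has diameter at most $\delta+2pr$.
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_n$ witness the divisibility, and put
\[
 B_i=\{v:\ (i-1)r<\dist(v,V_j)\le ir\text{ for some }j\le n-1\}.
\]
Each $j\le n-1$ places a given vertex in at most one $B_i$.

Let $C$ be an $r$-component of $V(J)\setminus B_i$. The distance to $V_j$ changes by at most $r$ in one step of an $r$-chain. Thus, for each $j\le n-1$, either all of $C$ is within distance $(i-1)r$ of $V_j$, or all of $C$ is at distance more than $ir$ from $V_j$. If the second alternative holds for every $j\le n-1$, then $C\subseteq V_n$ and $C$ has diameter at most $\delta$. Otherwise take $j$ satisfying the first alternative, and send each vertex of $C$ to a nearest vertex of $V_j$. This turns $r$-chains into $(2p+1)r$-chains. Hence the image has diameter at most $\delta$, and $C$ has diameter at most $\delta+2pr$.
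\end{proof}

\begin{lemma}[Unions]
\label{lem:union}
If $U$ is $(2,r,\delta)$-divisible and $U'$ is $(2,\delta+2r,\delta')$-divisible in $J$, then $U\cup U'$ is $(2,r,\delta'+2\delta+2r)$-divisible in $J$.
\end{lemma}

\begin{proof}
Let $U=U_1\cup U_2$ and $U'=U_1'\cup U_2'$ witness the hypotheses, and let $C$ be an $r$-component of $U_i\cup U_i'$. If $C$ misses $U_i'$, then its diameter is at most $\delta$. Otherwise, along an $r$-chain in $C$, successive terms belonging to $U_i'$ are at distance at most $\delta+2r$. So $C\cap U_i'$ has diameter at most $\delta'$. Every other vertex of $C$ is within distance $\delta+r$ of $C\cap U_i'$, and the bound follows.
\end{proof}

\noindent When a minor is excluded, these facts let us check one-dimensionality on balls alone.

\begin{lemma}[From balls to the whole graph]
\label{lem:local}
For all $h$, $k$, and $r$ there are $R$ and $\delta$ with the following property. If $J$ has no $K_h$ minor and every ball of radius $R$ in $J$ has treewidth at most $k$, then $J$ is $(2,r,\delta)$-divisible.
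\end{lemma}

\begin{proof}
Let $f(r')$ be the diameter bound of Theorem~\ref{thm:asdim}(ii) for $k$ and $r'$. Set $r_1=r$ and $\delta_1=f(r_1)$, and for $j=2,3$ set
\[
 r_j=\delta_{j-1}+2r,\qquad \delta_j=f(r_j)+2\delta_{j-1}+2r.
\]
Then $r_1\le r_2\le r_3$. Let $\delta^*$ be the bound of Theorem~\ref{thm:asdim}(i) for $h$ and $r_3$, and put $R=\delta^*+r_3$.

Write $V(J)=V_1\cup V_2\cup V_3$, where all $r_3$-components of each $V_j$ have diameter at most $\delta^*$. Let $C$ be an $r_3$-component of $V_j$, and let $J_C$ be the subgraph induced by the ball of radius $R$ around a vertex of $C$. This subgraph has treewidth at most $k$, so it is $(2,r_j,f(r_j))$-divisible. It contains every path of $J$ of length at most $r_3$ with an end in $C$, and distances in $J$ are at most those in $J_C$. Therefore $C$ is $(2,r_j,f(r_j))$-divisible in $J$. Distinct choices of $C$ are at distance more than $r_3\ge r_j$, so the same holds for $V_j$.

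By Lemma~\ref{lem:union}, the set $V_1\cup V_2$ is $(2,r,\delta_2)$-divisible. A second application shows that $J$ is $(2,r,\delta_3)$-divisible.
\end{proof}

\section{Reduction to a criterion on parent systems}

\noindent We next describe the structure from which the coloring will be read off. Throughout this section and the next, $s\ge2$ is fixed.

\begin{definition}[Parent system]
A \emph{parent system} on a graph $G$ consists of a linear order of $V(G)$ and, for each vertex $v$, a set $P(v)$ of at most $s-1$ neighbors of $v$ that precede $v$. These are the \emph{parents} of $v$. The \emph{residual graph} is the spanning subgraph of $G$ obtained by deleting every edge that joins a vertex to one of its parents. A vertex is \emph{tight} if it has exactly $s-1$ parents.
\end{definition}

\noindent With lists of size $s+1$, a tight vertex can afford to lie in one separator and any other vertex can afford two. The next theorem gives a condition under which such separators exist. It is essential that $R$ does not depend on $\Delta$.

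\begin{theorem}[Reduction to parent systems]
\label{thm:reduction}
For all $h$, $k$, and $p$ there is an $R$ such that for every $\Delta$ there is a $c$ with the following property. Let $G$ have no $K_h$ minor, and let $G$ have a parent system with residual graph $F$ and set of tight vertices $W$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $F$ has maximum degree at most $\Delta$, and
\item every ball of radius $R$ in $F[W]$ has treewidth at most $k$.
\end{enumerate}
Then $G$ can be colored with clustering $c$ from any lists $L(v)\subseteq[p]$ of size $s+1$.
\end{theorem}

\begin{proof}
Take $R$ from Lemma~\ref{lem:local}, applied with $h$, $k$, and $r=2p+1$. The numbers $\delta$ and $\delta'$ below depend only on $h$, $k$, and $p$.

\medskip\noindent\textit{Separators on the tight vertices:}
Apply Lemma~\ref{lem:local} to $F[W]$, and then Lemma~\ref{lem:separators} with $n=2$ and $r=1$. We obtain pairwise disjoint sets $B_1',\dots,B_p'\subseteq W$ such that every component of $F[W]-B_i'$ has diameter at most $\delta$, measured in $F[W]$ and hence also in $F$.

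\medskip\noindent\textit{Separators on the other vertices:}
Apply Theorem~\ref{thm:asdim}(i) to $F$, and then Lemma~\ref{lem:separators} with $n=3$ and $r=\delta+2$. We obtain sets $B_1'',\dots,B_p''$, no three of which have a common vertex, such that every $(\delta+2)$-component of $V(F)\setminus B_i''$ has diameter at most $\delta'$ in $F$. Put
\[
 B_i=B_i'\cup(B_i''\setminus W)\qquad(i\in[p]).
\]
A tight vertex lies in at most one $B_i$, and any other vertex lies in at most two.

Let $C$ be the vertex set of a component of $F-B_i$. Every component of $F[C\cap W]$ avoids $B_i'$, so it has diameter at most $\delta$ in $F$. If $C\subseteq W$, this bounds the diameter of $C$. Otherwise, along a path of $F[C]$, successive vertices outside $W$ are at distance at most $\delta+2$. Since $C\setminus W$ avoids $B_i''$, it has diameter at most $\delta'$. Every vertex of $C\cap W$ is within distance $\delta+1$ of $C\setminus W$. In both cases,
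\[
 |C|\le c:=(\Delta+1)^{\delta'+2\delta+2}.
\]

\medskip\noindent\textit{The coloring:}
Color the vertices in order. Give $v$ a color $i\in L(v)$ that is not used on $P(v)$ and satisfies $v\notin B_i$. At most $(s-1)+1$ colors are excluded if $v$ is tight, and at most $(s-2)+2$ otherwise, so a color is always available. Every monochromatic edge belongs to $F$, and no vertex of color $i$ lies in $B_i$. Thus each monochromatic component of color $i$ lies in a component of $F-B_i$, and it has at most $c$ vertices.
\end{proof}

\section{Excluding Hall obstructions}

\noindent We now construct a parent system that meets both conditions of Theorem~\ref{thm:reduction}. We apply Hall's theorem twice, first to single vertices and then to balls. In both cases we must shrink each member of a family of sets without removing any one element too often.

\begin{lemma}[Hall trimming]
\label{lem:hall}
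Let $b,m,D$ be positive integers, and let $(N_x)_{x\in I}$ be a finite family of sets of size at most $b$. Suppose that every finite set $A$ satisfies
\begin{equation}
\label{eq:budget}
 \bigl|\{x\in I:\ |N_x\cap A|\ge m\}\bigr|\le D|A|.
\end{equation}
Then there are sets $N_x'\subseteq N_x$ such that $|N_x\setminus N_x'|<m$ for all $x$, and no element lies in more than $2^bD$ of the sets $N_x'$.
\end{lemma}

\begin{proof}
A \emph{demand} is a pair $(x,M)$ with $M\subseteq N_x$ and $|M|=m$. Its list is $M\times[2^bD]$. Let $\calA$ be a family of demands, and let $A$ be the union of their sets $M$. At most $D|A|$ indices $x$ occur in $\calA$, by~\eqref{eq:budget}, and each occurs in at most $2^b$ demands. Hence
\[
 |\calA|\le 2^bD|A|=\Bigl|\bigcup_{(x,M)\in\calA}M\times[2^bD]\Bigr|.
\]
So there is no Hall obstruction, and by Hall's theorem~\cite{Hall} the lists have distinct representatives. Taking first coordinates, we get elements $z(x,M)\in M$, none of which is chosen more than $2^bD$ times. Let $N_x'$ consist of all the elements $z(x,M)$ for this $x$. It meets every $m$-element subset of $N_x$, so $|N_x\setminus N_x'|<m$.
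\end{proof}

\subsection*{Standing assumptions}
For the rest of this section, $G$ has no $K_h$ minor and no $K_{s,t}$ subgraph. By a theorem of Mader~\cite{Mader}, there is an integer $d=d(h)\ge1$ such that every graph with no $K_h$ minor is $d$-degenerate. Such a graph on $n$ vertices has at most $dn$ edges and at most $2^dn$ nonempty cliques.

\medskip\noindent The following count supplies the budget~\eqref{eq:budget}. Its proof follows an argument of~\cite{EKKOS,OOW}.

\begin{lemma}[Global budget]
\label{lem:budget}
Let $A\subseteq V(G)$.
\begin{enumerate}[label=(\roman*)]
\item If $\calQ$ is a family of pairwise disjoint connected vertex sets, then at most $(d+1)|A|$ of its members meet $A$ or have at least $h$ neighbors in $A$.
\item At most $(d+1+2^dt)|A|$ vertices have at least $s$ neighbors in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $|A|$ members of $\calQ$ meet $A$, and we discard them. Assign distinct two-element subsets of $A$ to as many of the other members as possible, where a member may only receive a pair of its own neighbors. The assigned pairs are the edges of a graph $J$ on $A$, and $J$ is a minor of $G$. So at most $d|A|$ members receive a pair. By maximality, the neighbors in $A$ of any remaining member form a clique of $J$. Since $J$ has no clique of size $h$, this proves (i).

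For (ii), let $\calQ$ consist of all single vertices. The graph $J$ has at most $2^d|A|$ cliques of size $s$, and each of them has fewer than $t$ common neighbors in $G$. So at most $2^dt|A|$ of the remaining vertices have $s$ or more neighbors in $A$.
\end{proof}

\noindent The first application of Hall's theorem bounds the degree of the residual graph.

\begin{lemma}[Initial parent system]
\label{lem:initial}
There is a $\Delta_0=\Delta_0(h,t)$ such that $G$ has a parent system whose residual graph has maximum degree at most $\Delta_0$.
\end{lemma}

\begin{proof}
Order the vertices so that the set $N_v$ of earlier neighbors of each vertex $v$ has size at most $d$. By Lemma~\ref{lem:budget}(ii), we may apply Lemma~\ref{lem:hall} with $b=d$, $m=s$, and $D=d+1+2^dt$. Put $P(v)=N_v\setminus N_v'$, so that $|P(v)|\le s-1$. In the residual graph, each vertex has at most $d$ earlier neighbors and at most $2^dD$ later ones.
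\end{proof}

\noindent The second application is the main step. It raises the degree of the residual graph by an amount that depends on $R$. However, every new residual edge has an end that is no longer tight, so the new edges do not enlarge the balls that we need to control.

\begin{theorem}[Few parents in every ball]
\label{thm:hall-balls}
For every $R$ there is a $\Delta=\Delta(h,s,t,R)$ such that $G$ has a parent system, with residual graph $F$ and set of tight vertices $W$, for which
\begin{enumerate}[label=(\roman*)]
\item $F$ has maximum degree at most $\Delta$, and
\item $\bigl|\bigcup_{v\in Q}P(v)\bigr|<h$ for every ball $Q$ of radius $R$ in $F[W]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Start with the system of Lemma~\ref{lem:initial}, with parent sets $P_0(v)$ and residual graph $F_0$. For $x\in V(G)$, let $Q_x$ be the ball of radius $R$ around $x$ in $F_0$, and put
\[
 N_x=\bigcup_{v\in Q_x}P_0(v),\qquad \beta=(\Delta_0+1)^R.
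\]
Then $|Q_x|\le\beta$ and $|N_x|\le s\beta$, and $Q_x$ meets $Q_y$ for at most $\beta^2$ vertices $y$.

\medskip\noindent\textit{Hall's condition:}
Fix $A\subseteq V(G)$, and let $I_A=\{x:|N_x\cap A|\ge h\}$. Choose a maximal family $\calQ$ of pairwise disjoint balls $Q_x$ with $x\in I_A$. Each member of $\calQ$ is connected in $G$, and it either meets $A$ or has at least $h$ neighbors in $A$. Thus $|\calQ|\le(d+1)|A|$ by Lemma~\ref{lem:budget}(i). By maximality, every $Q_y$ with $y\in I_A$ meets a member of $\calQ$, so
\[
 |I_A|\le\beta^2(d+1)|A|.
\]
Lemma~\ref{lem:hall} therefore gives sets $N_x'\subseteq N_x$ with $|N_x\setminus N_x'|<h$, such that no vertex lies in more than $D'=2^{s\beta}\beta^2(d+1)$ of them. Keep the order of the vertices, and define the new parent sets by
\[
 P(v)=P_0(v)\setminus\bigcup_{x:\,v\in Q_x}N_x'.
\]

\medskip\noindent\textit{The degree bound:}
The edges of $F$ that are not in $F_0$ are the edges $zv$ with $z\in P_0(v)\setminus P(v)$. A given vertex plays the role of $v$ in at most $s-1$ of them. For a given $z$, the vertex $v$ must lie in $Q_x$ for one of the at most $D'$ vertices $x$ with $z\in N_x'$. Hence (i) holds with $\Delta=\Delta_0+s+\beta D'$.

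\medskip\noindent\textit{Balls of tight vertices:}
If $z\in P_0(v)\setminus P(v)$, then $|P(v)|\le s-2$, and so $v\notin W$. It follows that $F[W]=F_0[W]$. Consequently, the ball $Q$ of radius $R$ around a vertex $x$ in $F[W]$ is contained in $Q_x$. For every $v\in Q_x$ we have $P(v)\subseteq N_x\setminus N_x'$, and this set has fewer than $h$ elements. This proves (ii).
\end{proof}

\noindent It remains to turn the bound on parents into a bound on treewidth. This is the only place where we use that $X$ is $(s-1)$-apex. We use the grid minor theorem of Robertson and Seymour~\cite{RS}: for every $n$, the graphs with no $n\times n$ grid minor have bounded treewidth.

\begin{lemma}[Few parents force small treewidth]
\label{lem:treewidth}
Let $X$ be an $(s-1)$-apex graph with $h$ vertices. There is a $k=k(s,X)$ with the following property. Let $G$ have no $X$ minor, let $Z\subseteq V(G)$ with $|Z|<h$, and let $U$ be a set of vertices each having at least $s-1$ neighbors in $Z$. Then $G[U]$ has treewidth at most $k$.
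\end{lemma}

\begin{proof}
Choose a planar graph $X'$ such that $X$ is a subgraph of the join $K_{s-1}\vee X'$. Let $X''$ be $X'$ together with $s-1$ isolated vertices. As $X''$ is planar, it is a minor of the $g\times g$ grid for some $g$.

Suppose that the vertices of the $g^m\times g^m$ grid carry at most $m$ distinct labels. We claim that this grid has a $g\times g$ grid minor in which, for some label, every branch set contains a vertex with that label. This is clear for $m=1$. For $m>1$, fix a label and divide the grid into $g^2$ subgrids of side $g^{m-1}$. If the label occurs in all of them, use them as branch sets. Otherwise apply induction to a subgrid that misses it.

Put $m=2^h$, and suppose that $G[U\setminus Z]$ has a $g^m\times g^m$ grid minor. Label each branch set by an $(s-1)$-element subset of $Z$ that is complete to one of its vertices. By the claim, there are a set $S\subseteq Z$ of size $s-1$ and an $X''$ minor in $G[U\setminus Z]$ such that every branch set contains a vertex complete to $S$. Merge the branch sets of the $s-1$ added vertices with distinct vertices of $S$. This gives a $K_{s-1}\vee X'$ minor, and hence an $X$ minor, a contradiction.

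By the grid minor theorem, the treewidth of $G[U\setminus Z]$ is bounded in terms of $s$ and $X$. Restoring $U\cap Z$ increases it by less than $h$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\noindent We only have to choose the constants in the right order.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=|V(X)|$, and fix $p$. Take $k$ from Lemma~\ref{lem:treewidth}, then $R$ from Theorem~\ref{thm:reduction}, then $\Delta$ from Theorem~\ref{thm:hall-balls}, and finally $c$ from Theorem~\ref{thm:reduction}. These numbers depend only on $s$, $t$, $X$, and $p$.

Let $G$ have no $K_{s,t}$ subgraph and no $X$ minor. Then $G$ has no $K_h$ minor, so it has a parent system as in Theorem~\ref{thm:hall-balls}. Let $Q$ be a ball of radius $R$ in $F[W]$, and put $Z=\bigcup_{v\in Q}P(v)$. Then $|Z|<h$, and each vertex of $Q$ has at least $s-1$ neighbors in $Z$ because it is tight. By Lemma~\ref{lem:treewidth}, the graph $G[Q]$ has treewidth at most $k$, and so does its subgraph $F[Q]$.

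Both conditions of Theorem~\ref{thm:reduction} hold. Hence $G$ can be colored with clustering $c$ from any lists $L(v)\subseteq[p]$ of size $s+1$. Taking $p=s+1$ gives $\chi_\star(s,t,X)\le s+1$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:layered} and Corollary~\ref{cor:exact}}

\noindent We start from two standard families of examples (see~\cite{EKKOS,LW2,DEMW}). Fix $c\ge1$ and put $n=c+1$. Let $G_1$ be the path on $n$ vertices. Let $\Gamma_1$ be the triangulated grid on $[n]^2$, in which $(i,j)$ is joined to $(i+1,j)$, $(i,j+1)$, and $(i+1,j+1)$. By the Hex lemma~\cite{Gale}, every $2$-coloring of $\Gamma_1$ has a monochromatic path on at least $n$ vertices. Obtain $G_{j+1}$ from $c$ disjoint copies of $G_j$ by adding one vertex adjacent to all others, and obtain $\Gamma_{j+1}$ from $\Gamma_j$ in the same way.

\begin{lemma}[Standard examples]
\label{lem:standard}
For every $j\ge1$, the following hold.
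\begin{enumerate}[label=(\roman*)]
\item The graph $G_j$ has treewidth at most $j$, and any $j$ of its vertices have at most $j+1$ common neighbors. Every coloring of $G_j$ with clustering $c$ contains a $(j+1)$-clique whose vertices have distinct colors.
\item Any $j$ vertices of $\Gamma_j$ have at most $j+5$ common neighbors. Every coloring of $\Gamma_j$ with clustering $c$ uses at least $j+2$ colors. Every $j$-connected minor of $\Gamma_j$ is $(j-1)$-apex.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $j=1$ is immediate, and we use induction. The new vertex raises the treewidth by at most one. Any $j+1$ vertices include $j$ old ones, and the old common neighbors of these lie in a single copy. So the bound on common neighbors also rises by at most one. In a coloring with clustering $c$, some copy avoids the color of the new vertex, which gives both coloring statements.

Finally, let $X$ be a $(j+1)$-connected minor of $\Gamma_{j+1}$. Delete the vertex of $X$ whose branch set contains the new vertex, or any vertex if there is none. What remains is $j$-connected, so it is a minor of one copy of $\Gamma_j$. It is therefore $(j-1)$-apex, and $X$ is $j$-apex.
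\end{proof}

\noindent In a graph of bounded layered treewidth, no vertex can be adjacent to the whole of a large grid. We give each row of the grid its own $s-1$ dominating vertices, and force all rows to see the same $s-1$ colors.

\begin{proof}[Proof of Theorem~\ref{thm:layered}]
We define \emph{branches} recursively, starting with the empty sequence. For each branch $\sigma=(K_1,\dots,K_\ell)$ with $\ell<n$, create a new copy $G_\sigma$ of $G_s$ and place it in layer $\ell+1$. For each $(s-1)$-clique $K$ of $G_\sigma$, declare $(K_1,\dots,K_\ell,K)$ to be a branch. For each branch $(K_1,\dots,K_n)$ of length $n$, create $nsc$ new copies of $\Gamma_1$. In each of them, place row $\ell$ in layer $\ell$ and join it completely to $K_\ell$, for every $\ell\in[n]$. Call the resulting graph $H$. The layers form a layering of $H$.

\medskip\noindent\textit{Layered treewidth:}
Take a tree-decomposition of width at most $s$ of each $G_\sigma$, and add the cliques of $\sigma$ to all its bags. For each grid, take the path-decomposition whose bags are pairs of consecutive columns, and add the cliques of its branch to all bags. Attach each decomposition belonging to a nonempty branch $(K_1,\dots,K_\ell)$ to a node of the decomposition of $G_{(K_1,\dots,K_{\ell-1})}$ whose bag contains $K_\ell$. This gives a tree-decomposition of $H$ in which each bag has at most $s+1$ vertices in each layer.

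\medskip\noindent\textit{No $K_{s,s+6}$:}
Consider any $s$ vertices. If one of them lies in a grid, then it has degree at most $s+5$. Otherwise no grid vertex is adjacent to all of them, since a grid vertex has only $s-1$ neighbors outside its grid. In that case they have at most $s+1$ common neighbors, by Lemma~\ref{lem:standard}(i).

\medskip\noindent\textit{No coloring:}
Suppose that $H$ is colored from $[s+1]$ with clustering $c$. By Lemma~\ref{lem:standard}(i), each $G_\sigma$ has a clique on which all $s+1$ colors appear. It therefore has an $(s-1)$-clique colored $1,\dots,s-1$. Choosing such cliques one after another, we find a branch $(K_1,\dots,K_n)$ in which every $K_\ell$ is colored $1,\dots,s-1$. Each of the $n(s-1)$ vertices of these cliques has fewer than $c$ neighbors of its own color. So one of the $nsc$ grids of this branch has no monochromatic edge to the cliques. That grid uses only the colors $s$ and $s+1$, and it contains a monochromatic path on at least $n>c$ vertices, a contradiction.
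\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
The upper bounds are Theorem~\ref{thm:main} and~\eqref{eq:LW}. Neither $G_s$ nor $\Gamma_s$ has a $K_{s,t}$ subgraph, by Lemma~\ref{lem:standard}.

For (i), an $(s+1)$-connected graph $X$ has treewidth at least $s+1$, so it is not a minor of $G_s$. Since $c$ is arbitrary, $\chi_\star(s,t,X)\ge s+1$. If moreover $X$ is not $(s-1)$-apex, then it is not a minor of $\Gamma_s$, and $\chi_\star(s,t,X)\ge s+2$.

For (ii), the graph $\Gamma_2$ is apex, and so are all its minors. Hence $\chi_\star(2,t,X)\ge4$ whenever $X$ is not apex.
\end{proof}

\begin{remark}
For the list statement in Theorem~\ref{thm:main}, the hypothesis on $X$ is necessary without any assumption on connectivity. Take $s-1$ vertices with pairwise disjoint lists of size $s+1$. For each coloring $\gamma$ of them, add $sc$ copies of $\Gamma_1$ complete to these vertices, with lists consisting of the colors of $\gamma$ and two fixed new colors. This graph is $(s-1)$-apex, has no $K_{s,s+6}$ subgraph, and has lists drawn from $s^2+1$ colors. In a coloring from the lists with clustering $c$, some grid would use only the two new colors, which the Hex lemma forbids.

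Our clustering bound depends on the palette size $p$, because Lemma~\ref{lem:separators} builds a separator for each color. The proof therefore does not give $(s+1)$-choosability from unrestricted lists. It also does not determine $\chi_\star(s,t,X)$ for every $X$ of connectivity at most $s$.
\end{remark}

\begin{thebibliography}{BBE+24}

\bibitem[ADOV03]{ADOV}
N.~Alon, G.~Ding, B.~Oporowski, and D.~Vertigan, \emph{Partitioning into graphs with only small components}, J. Combin. Theory Ser. B \textbf{87} (2003), 231--243.

\bibitem[BBE+24]{BBEGLPS}
M.~Bonamy, N.~Bousquet, L.~Esperet, C.~Groenland, C.-H.~Liu, F.~Pirot, and A.~Scott, \emph{Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces}, J. Eur. Math. Soc. \textbf{26} (2024), 3739--3791.

\bibitem[BD01]{BD}
G.~Bell and A.~Dranishnikov, \emph{On asymptotic dimension of groups}, Algebr. Geom. Topol. \textbf{1} (2001), 57--71.

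\bibitem[BDLM08]{BDLM}
N.~Brodskiy, J.~Dydak, M.~Levin, and A.~Mitra, \emph{A Hurewicz theorem for the Assouad--Nagata dimension}, J. Lond. Math. Soc. \textbf{77} (2008), 741--756.

\bibitem[DEMW23]{DEMW}
V.~Dujmovi\'c, L.~Esperet, P.~Morin, and D.~R.~Wood, \emph{Proof of the clustered Hadwiger conjecture}, arXiv:2306.06224. Extended abstract in Proc. FOCS 2023, 1921--1930.

\bibitem[DMW17]{DMW}
V.~Dujmovi\'c, P.~Morin, and D.~R.~Wood, \emph{Layered separators in minor-closed graph classes with applications}, J. Combin. Theory Ser. B \textbf{127} (2017), 111--147.

\bibitem[EKK+15]{EKKOS}
K.~Edwards, D.~Y.~Kang, J.~Kim, S.~Oum, and P.~Seymour, \emph{A relative of Hadwiger's conjecture}, SIAM J. Discrete Math. \textbf{29} (2015), 2385--2388.

\bibitem[Gal79]{Gale}
D.~Gale, \emph{The game of Hex and the Brouwer fixed-point theorem}, Amer. Math. Monthly \textbf{86} (1979), 818--827.

\bibitem[Hal35]{Hall}
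P.~Hall, \emph{On representatives of subsets}, J. London Math. Soc. \textbf{10} (1935), 26--30.

\bibitem[LO18]{LO}
C.-H.~Liu and S.~Oum, \emph{Partitioning $H$-minor free graphs into three subgraphs with no large components}, J. Combin. Theory Ser. B \textbf{128} (2018), 114--133.

\bibitem[LW19a]{LW1}
C.-H.~Liu and D.~R.~Wood, \emph{Clustered graph coloring and layered treewidth}, arXiv:1905.08969.

\bibitem[LW19b]{LW2}
C.-H.~Liu and D.~R.~Wood, \emph{Clustered coloring of graphs excluding a subgraph and a minor}, arXiv:1905.09495.

\bibitem[LW24]{LW3}
C.-H.~Liu and D.~R.~Wood, \emph{Quasi-tree-partitions of graphs with an excluded subgraph}, arXiv:2408.00983.

\bibitem[Mad67]{Mader}
W.~Mader, \emph{Homomorphieeigenschaften und mittlere Kantendichte von Graphen}, Math. Ann. \textbf{174} (1967), 265--268.

\bibitem[Ngu22]{Nguyen}
T.~H.~Nguyen, \emph{Highly connected subgraphs with large chromatic number}, arXiv:2206.00561.

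\bibitem[OOW19]{OOW}
P.~Ossona de Mendez, S.~Oum, and D.~R.~Wood, \emph{Defective colouring of graphs excluding a subgraph or minor}, Combinatorica \textbf{39} (2019), 377--410.

\bibitem[Pol26]{Pol}
A.~R.~Polavarapu, \emph{Proof of Thomassen's conjecture on highly connected subgraphs with large chromatic number}, arXiv:2605.02543.

\bibitem[RS86]{RS}
N.~Robertson and P.~D.~Seymour, \emph{Graph minors. V. Excluding a planar graph}, J. Combin. Theory Ser. B \textbf{41} (1986), 92--114.

\end{thebibliography}

\end{document}
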